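\documentclass{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\um}{\,\mu\mathrm{m}}
\newcommand{\us}{\,\mu\mathrm{s}}

\title{Spin-echo release of quantum mixtures from an atom chip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tests of the equivalence principle with ultracold mixtures require two species to leave a common trap with nearly equal velocities. On atom chips, switching transients spoil this condition. The current remedy, a tuned delay between chip and coil currents, is limited by timing resolution to a projected $1.2\um/\mathrm{s}$. Here, we derive a release in which the transients cancel each other. The trap is lowered in eight identical steps that leave the field at its center unchanged, while the spins are reversed in a Thue--Morse pattern. The net impulse, displacement and lens strength at the trap center then vanish exactly, for any transient that settles within a step. For $^{41}$K and $^{87}$Rb, with the trap frequencies and timing resolution of the earlier projection, we bound the timing-limited differential velocity by $22\,$nm/s. This is fifty times lower, and below the $0.1\um/\mathrm{s}$ required for a test at the $10^{-17}$ level. With clock states, a similar bound holds without any timing adjustment. The bounds refer to a center-of-mass model. Interspecies interactions enter only through a small transient displacement, whose effect we estimate. All results are analytical.
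\end{abstract}

\section{Introduction}
Atom chips have made quantum-degenerate mixtures of $^{41}$K and $^{87}$Rb available in microgravity \cite{Elliott,Piest}. A central application is the comparison of their free fall. For an E\"otv\"os parameter of $10^{-15}$, the initial velocities of the two ensembles must agree to $1\um/\mathrm{s}$. The $10^{-17}$ target of STE-QUEST requires $0.1\um/\mathrm{s}$, together with co-location to $1\um$ \cite{Struckmann}. The release from the trap endangers both conditions. Wires, coils and eddy currents decay at different rates, and kicks of up to $1\,$mm/s have been observed in orbit \cite{Gaaloul}.

Piest \emph{et al.} \cite{Piest} balanced this kick by delaying the switch-off of the chip with respect to the coils. For a weak trap, their model gives a differential velocity of $11.8\um/\mathrm{s}$ per microsecond of timing error, or $1.2\um/\mathrm{s}$ at a resolution of $100\,$ns. The same method has since been used for trap-quenched collimation on the International Space Station \cite{Mueller}, and it is the best one known to us. It remains sensitive in first order to the delay and to every time constant of the apparatus.

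Reversing a force to cancel its effect is an established idea. Fast radiofrequency sweeps average out static magnetic gradients \cite{Beaufils}, and motional echoes have been developed for levitated particles \cite{Pedernales} and Rydberg atoms \cite{Jakab}. Thue--Morse sign patterns, which annihilate polynomials \cite{Allouche}, suppress residual displacements in ion-trap gates \cite{Hayes,Green}. A switch-off transient, however, occurs only once, is not smooth, and acts through the nonlinear function $|\bm B|$.

Here, we show that a suitable staircase of currents turns the unknown force into an exact polynomial in the step number, so that five spin flips cancel it. We bound the remainder caused by the atomic motion and evaluate it for the weak trap of Ref.~\cite{Piest}. We then examine interspecies interactions. Our result improves on the release protocol of that work and does not concern its atomic flux.

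\section{Results}

\subsection{Staircase release with spin reversal}
\label{sec:staircase}
We consider atoms in microgravity, initially at rest at the minimum $\bm r_0$ of an Ioffe--Pritchard trap. Their spins follow the local field adiabatically. By the Breit--Rabi formula \cite{Breit}, each species $j$ has pairs of states with opposite Zeeman energies,
\begin{equation}
U_j=\sigma\,V_j(\bm B),\qquad V_j(\bm B)=\mu\sqrt{B_j^2+\bm B^2},\qquad \sigma=\pm1,
\label{eq:zeeman}
\end{equation}
up to a constant and with $\mu\simeq\mu_B$. For the stretched states $\ket{F,m_F}=\ket{2,\pm2}$ one has $B_j=0$. For the clock states $\ket{2,0}$ and $\ket{1,0}$, $B_\mathrm{K}=90.6\,$G and $B_\mathrm{Rb}=2.44\,$kG. We use the stretched states unless stated otherwise.

All currents are lowered in $n=2^p$ equal steps of duration $h$. The sequence ends at $T=nh$ with the chip off and the coils producing a uniform field equal to the original trap-bottom field. We make two assumptions about the hardware:
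\begin{align}
\bm B(\bm r,kh+\tau)&=\bm B(\bm r,\tau)-k\,\bm D(\bm r),\qquad 0\le\tau<h,\quad k=0,\dots,n-1,
\label{eq:identical}\\
\bm D(\bm r_0)&=0 .
\label{eq:balanced}
\end{align}
Equation~\eqref{eq:identical} says that every step removes the same field $\bm D$ with the same transient. It holds for any linear response that settles within $h$, including channel delays and eddy currents of arbitrary spatial form. It also holds for slew-limited drivers, because the steps have equal size. Equation~\eqref{eq:balanced} is a static condition on the current settings. The transient $\bm B(\bm r,\tau)$ need not be known, small, or smooth in time.

During step $k$ the spin state is $\sigma_k=(-1)^{\nu(k)}$, where $\nu(k)$ is the sum of the binary digits of $k$. For eight steps,
\begin{equation}
(\sigma_0,\dots,\sigma_7)=(+,-,-,+,-,+,+,-).
\label{eq:signs}
\end{equation}
This takes five $\pi$ pulses, and a sixth restores $\ket{2,2}$. The pulses are applied between steps, when the field at $\bm r_0$ has returned to its initial value. They therefore share one resonance frequency, which is nearly the same for both species.

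Our central result is that, under Eqs.~\eqref{eq:identical} and \eqref{eq:balanced},
\begin{equation}
\int_0^T t^{\,l}\,\partial_{\bm r}^{\alpha}U_j(\bm r_0,t)\,dt=0
\qquad\text{whenever}\qquad |\alpha|+l<p .
\label{eq:main}
\end{equation}
Here $\partial_{\bm r}^{\alpha}$ is any spatial derivative of order $|\alpha|$, and $l\ge0$ is an integer. The proof is given in Section~\ref{sec:proof}.

For eight steps ($p=3$), Eq.~\eqref{eq:main} removes the impulse of the force at $\bm r_0$, the displacement it produces, and the time-integrated curvature. In these three respects the sequence acts as an instantaneous switch-off at $t=0$. The identity holds in all directions and involves neither the masses nor the interactions. No shorter staircase with one sign per step cancels both impulse and displacement for all transients (Section~\ref{sec:proof}). We take $n=8$ from here on.

\subsection{Release dynamics in a weak atom-chip trap}
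\label{sec:dynamics}
The atoms move slightly during the sequence and sample the force away from $\bm r_0$. As in Ref.~\cite{Piest}, we first describe each species by a classical trajectory $\bm r_0+\bm\xi(t)$ in the full magnetic potential. Let $\bm f(t)=-\nabla V_j$ be evaluated at $\bm r_0$, and define
\begin{equation}
\bm X(t)=\int_0^t(t-t')\,\sigma(t')\bm f(t')\,dt' .
\end{equation}
Equation~\eqref{eq:main} gives $\bm X(T)=\dot{\bm X}(T)=0$. Let $m_j\hat\omega(t)^2$ bound the norm of the Hessian of $V_j$ between $\bm r_0$ and the trajectory, and let $\hat\omega_m$ be the maximum of $\hat\omega(t)$. We show in Section~\ref{sec:bound} that
\begin{equation}
|\dot{\bm\xi}(T)|\le\frac{\cosh(\hat\omega_mT)}{m_j}\int_0^T\hat\omega(t)^2\,|\bm X(t)|\,dt
\le\frac{24}{7}\,(\hat\omega_mh)^2\cosh(\hat\omega_mT)\,\frac{I_0+I_7}{m_j},
\label{eq:bound}
\end{equation}
where $I_k$ is the integral of $|\bm f|$ over step $k$. The final displacement is at most $T$ times either bound. Whatever the transient, its kick is thus suppressed by a factor of order $(\hat\omega_mh)^2$.

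To obtain numbers, we use a thin wire at distance $L$ from the atoms (Section~\ref{sec:wire}). To first order in the displacement and in the field mismatch, the motion normal to the chip obeys
\begin{equation}
\ddot\xi_j=\sigma(t)\,\omega_j^2\left[L\,b\,(b-c)-b^2\xi_j\right].
\label{eq:linear}
\end{equation}
The chip and bias fields $b(t)$ and $c(t)$ fall from 1 to 0, and $\omega_j$ is the initial trap frequency. Without spin flips, a fast ramp $c(t)=b(t-\delta t)$ gives $|\Delta v|=(\omega_\mathrm{K}^2-\omega_\mathrm{Rb}^2)L|\delta t|/2$, because $\int b\dot b\,dt=-1/2$. Reshaping the ramp does not change this sensitivity.

With the staircase, a timing error $\delta t$ between coil and chip changes the differential velocity by at most
\begin{equation}
|\delta\Delta v|\le\frac{1045}{4096}\,Lh^2\,|\delta t|\sum_{j=\mathrm{K,Rb}}\omega_j^4\cosh(\omega_jT).
\label{eq:slope}
\end{equation}
This holds for any monotone step shapes, which may differ between coil and chip. For equal shapes that are short compared with $h$, the leading term in $\omega_jh$ is
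\begin{equation}
|\delta\Delta v|\simeq\frac{217}{4096}\,(\omega_\mathrm{K}^4-\omega_\mathrm{Rb}^4)\,Lh^2\,|\delta t| .
\label{eq:leading}
\end{equation}

We take $\omega_\mathrm{Rb}=2\pi\times31\,$Hz and $\omega_\mathrm{K}=2\pi\times45\,$Hz from the weak trap of Ref.~\cite{Piest}. We choose $h=300\us$, so that $T=2.4\,$ms. This is nearly ten times the fitted chip time constant of $31\us$. It also exceeds the $116\us$ that one eighth of the fitted coil ramp takes at an unchanged slew rate. The height of the weak trap is not given in Ref.~\cite{Piest}. We assume $L=1\,$mm, for which the ramp without flips is more sensitive than reported there. The sensitivities scale linearly with $L$. Where a trap-bottom field is needed, we assume $B_0=1.3\,$G.

\begin{table}[ht]
\centering
\small
\begin{tabular}{llll}
\hline
Protocol & Slope ($\mu$m/ms$^2$) & Error at 100 ns & Status\\
\hline
Tuned delay \cite{Piest} & $11.8$ & $1.2\um/\mathrm{s}$ & model of Ref.~\cite{Piest}\\
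Ramp without flips & $21$ & $2.1\um/\mathrm{s}$ & fast-ramp limit\\
Staircase & $\le0.22$ & $\le22\,$nm/s & Eq.~\eqref{eq:slope}\\
Staircase, short steps & $0.024$ & $2.4\,$nm/s & Eq.~\eqref{eq:leading}\\
Clock state without flips & $0.56$ & $56\,$nm/s & fast-ramp limit\\
Staircase, clock states & $\le3.1\cdot10^{-5}$ & $\le3.1\,$pm/s & Eq.~\eqref{eq:slope}\\
\hline
\end{tabular}
\caption{Sensitivity of the differential release velocity to the chip--coil delay, without interspecies interactions. All rows but the first use Eq.~\eqref{eq:linear}.}
\label{tab:slopes}
\end{table}

Table~\ref{tab:slopes} compares the protocols. The guaranteed gain over the tuned delay exceeds 50, and the leading-order gain for short steps is 500. The timing tolerance for $0.1\um/\mathrm{s}$ grows from $8.5\,$ns to at least $450\,$ns. The accompanying position error at $100\,$ns is below $0.1\,$nm. As in Ref.~\cite{Piest}, these figures describe the error about a working point, since unequal step shapes leave an offset that has to be trimmed.

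Transfer to $m_F=0$ is a known way of extracting atoms from a magnetic trap \cite{Mewes}. If it precedes the switch-off, $\omega_j^2$ is replaced by $\omega_j^2B_0/B_j$. This alone lowers the sensitivity, but still calls for a delay correct to $0.2\us$. With the staircase the small factor enters twice, and trimming becomes unnecessary in this model. For arbitrary monotone steps that settle within $h$, and without linearizing the field, Eq.~\eqref{eq:bound} gives $|\Delta v|<25\,$nm/s.

\subsection{Interacting quantum mixtures}
\label{sec:mixtures}
When both species are flipped from $\ket{2,2}$ to $\ket{2,-2}$, their scattering lengths stay the same and spin exchange remains forbidden. The staircase therefore preserves the interactions of the mixture.

In the harmonic potential of Eq.~\eqref{eq:linear}, the transient force can be removed exactly from the many-body problem (Section~\ref{sec:manybody}). Intraspecies interactions of any strength leave the preceding results unchanged. The interspecies interaction is affected only through the relative displacement $d(t)=\xi_\mathrm{K}-\xi_\mathrm{Rb}$ of the two classical trajectories. For a state with mirror symmetry along the chip normal $z$,
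\begin{equation}
\Delta v(T)=\dot d(T)+\int_0^T\chi(t)\,d(t)\,dt+O(d^3),
\label{eq:kubo}
\end{equation}
where $\chi$ is a response function of the mixture that does not depend on the transient force.

After a tuned-delay release, the displacement due to a timing error keeps growing. In the staircase it is a transient excursion, which at leading order stays below $0.18\,$nm for an error of $100\,$ns. With $\Omega^2=\max|\chi|$, the corresponding interaction term is at most
\begin{equation}
\frac{13}{32}\,(\Omega h)^2\,(\omega_\mathrm{K}^2-\omega_\mathrm{Rb}^2)\,L\,|\delta t|
\label{eq:interaction}
\end{equation}
to leading order in $\omega_jh$. It thus carries the same factor $h^2$ as Eq.~\eqref{eq:slope}.

We have not calculated $\Omega$ for a specific ground state. Mean-field forces balance the trap in equilibrium, which suggests $\Omega\sim\omega_\mathrm{K}$. This estimate gives $12\,$nm/s at $100\,$ns, and the total stays below $0.1\um/\mathrm{s}$ for $\Omega$ up to $2.5\,\omega_\mathrm{K}$. For clock states the same estimate makes interactions the dominant term and allows timing errors of about $30\us$.

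\section{Discussion}
We have shown that a magnetic trap can be switched off with exactly zero net impulse at its center, without knowledge of the switching transient. The method needs stepped currents and resonant spin flips, but no change of the chip geometry. In the center-of-mass model it lowers the timing limit from the level of a $10^{-15}$ test of the equivalence principle to below that of a $10^{-17}$ test. This is a prediction, and we report no experiment or numerical simulation.

The main requirement is that each step settles before the next one. The fitted chip response of Ref.~\cite{Piest} leaves an offset of about $10\,$nm/s, but slower eddy currents would require longer steps or trimming. A static field imbalance adds $4\,$nm/s per milligauss. Errors in the pulse area contribute to the impulse only at second order in the loss of polarization. These effects are treated in Section~\ref{sec:imperfect}.

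Several contributions lie outside our analysis. Oscillations present before the release, and gradients acting after it, are not removed. A mixture that is phase-separated along the measurement axis acquires a differential velocity from its own repulsion. We have not modeled the quadratic Zeeman shift of $^{41}$K during the radiofrequency pulses, which is $13\,$kHz at $1.3\,$G and calls for a much larger Rabi frequency. The clock-state variant also involves the recoil of the initial transfer and spin-changing collisions.

Equation~\eqref{eq:main} holds equally for $\bm D\to-\bm D$, so that a trap can be switched on in the same way. This may benefit dual-species magnetic lensing, where the need to tune every switching edge has been identified as an obstacle \cite{Mueller}. Longer staircases cancel further multipoles and time moments. Sixteen steps, for example, also remove the cubic aberration and the time integral of $\bm X$, which governs Eq.~\eqref{eq:kubo} when $\chi$ varies slowly.

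\section{Methods}

\subsection{Cancellation of the force moments}
\label{sec:proof}
Fix $\tau$ and consider
\begin{equation}
G_k(\tau)=\partial^\alpha_{\bm r}\,V_j\big(\bm B(\bm r,\tau)-k\bm D(\bm r)\big)\Big|_{\bm r=\bm r_0}.
\end{equation}
We assume that $V_j$ is smooth at the field values reached at $\bm r_0$. For stretched states this means that the field does not vanish there.

By the chain rule, $G_k$ is a sum of terms, each consisting of one derivative of $V_j$ and at most $|\alpha|$ spatial derivatives of $\bm B-k\bm D$. By Eq.~\eqref{eq:balanced}, the derivative of $V_j$ is taken at $\bm B(\bm r_0,\tau)$ and does not depend on $k$. Each of the other factors is affine in $k$. Hence $G_k(\tau)$ is a polynomial in $k$ of degree at most $|\alpha|$.

By Eq.~\eqref{eq:identical}, the left-hand side of Eq.~\eqref{eq:main} equals
\begin{equation}
\int_0^h\sum_{k=0}^{n-1}\sigma_k\,(kh+\tau)^l\,G_k(\tau)\,d\tau .
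\label{eq:sum}
\end{equation}
The generating function of the signs is
\begin{equation}
P(x)=\sum_{k=0}^{n-1}\sigma_kx^k=\prod_{i=0}^{p-1}\big(1-x^{2^i}\big),
\end{equation}
which has a zero of order $p$ at $x=1$. Applying $(x\,d/dx)^q$ there gives Prouhet's identity $\sum_k\sigma_kk^q=0$ for $q<p$ \cite{Allouche}. For $|\alpha|+l<p$, the sum in Eq.~\eqref{eq:sum} therefore vanishes at every $\tau$. This proves Eq.~\eqref{eq:main}.

For minimality, allow any $n$ and any signs. A component of the force in step $k$ has the form $u(\tau)+k\,w(\tau)$. A transient gradient of the field component along $\bm B(\bm r_0)$ gives $w=0$ and $\int u\,d\tau\ne0$. A coil delay gives $\int w\,d\tau\ne0$. Zero impulse in both cases requires $\sum\sigma_k=\sum\sigma_kk=0$. Zero displacement in the second case then requires $\sum\sigma_kk^2=0$.

The first condition makes $n$ even. The second makes $n(n-1)/2$ even, so that 4 divides $n$. For $n=4$, the three conditions force $P=\pm(1-x)^3$, whose coefficients are not all $\pm1$. Thus $n\ge8$. This last step is a small case of Boyd's result on such polynomials \cite{Boyd}.

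\subsection{Bound on the center-of-mass motion}
\label{sec:bound}
With $\bm\xi(0)=\dot{\bm\xi}(0)=0$, Newton's equation reads
\begin{equation}
\bm\xi(t)=\frac{\bm X(t)}{m_j}+\int_0^t(t-t')\,\bm g(t')\,dt',\qquad|\bm g|\le\hat\omega^2|\bm\xi| ,
\end{equation}
where $m_j\bm g$ is the difference between the forces at $\bm r_0+\bm\xi$ and at $\bm r_0$. Set $W(t)=\int_0^t\hat\omega^2|\bm\xi|\,dt'$. Then $|\bm\xi(t)|\le|\bm X(t)|/m_j+\int_0^tW\,dt'$. Multiplying by $\hat\omega^2$ and integrating gives
\begin{equation}
W(t)\le W_0+\hat\omega_m^2\int_0^t\!\int_0^{t'}W\,dt''dt',\qquad W_0=\frac1{m_j}\int_0^T\hat\omega^2|\bm X|\,dt .
\end{equation}
Iteration yields $W(t)\le W_0\cosh(\hat\omega_mt)$. Since $\bm X(T)=\dot{\bm X}(T)=0$, we have $|\dot{\bm\xi}(T)|\le W(T)$ and $|\bm\xi(T)|\le TW(T)$. This is the first inequality of Eq.~\eqref{eq:bound}.

For the second, consider impulses $\sigma_ka_k$ at the times $kh+\tau$. They generate a piecewise linear $X$, whose values at these times are $h$ times the double partial sums of $\sigma_ka_k$:
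\begin{equation}
\begin{array}{c|rrrrrrrr|c}
a_k&\multicolumn{8}{c|}{X(kh+\tau)/h,\quad k=0,\dots,7}&\int|X|\,dt/h^2\\
\hline
7-k&0&7&8&4&4&1&0&0&24\\
k&0&0&-1&-4&-4&-8&-7&0&24\\
8-k&0&8&9&4&4&0&-1&0&26
\end{array}
\label{eq:nodes}
\end{equation}
In each case $X$ vanishes after the last impulse. The force is affine in $k$, so its value in step $k$ is $\bm f_k(\tau)=[(7-k)\bm f_0(\tau)+k\bm f_7(\tau)]/7$. Superposing the first two rows over $\tau$ gives $\int|\bm X|\,dt\le\frac{24}{7}h^2(I_0+I_7)$, which completes the proof.

\subsection{Wire model}
\label{sec:wire}
At distance $z$ from the wire we take
\begin{equation}
\bm B=B_0\,\hat{\bm x}+GL\left[c(t)-b(t)\,L/z\right]\hat{\bm y},
\end{equation}
where $G$ is the initial gradient at $z=L$. In step $k$, $b=1-[k+\varphi_w(\tau)]/8$ and $c=1-[k+\varphi_c(\tau)]/8$. The step shapes $\varphi_w$ and $\varphi_c$ rise monotonically from 0 to 1 within $h$. Equations~\eqref{eq:identical} and \eqref{eq:balanced} hold with $\bm D=GL(1-L/z)\hat{\bm y}/8$. Expanding $\mu|\bm B|$ about $z=L$ gives Eq.~\eqref{eq:linear}, with $m_j\omega_j^2=\kappa=\mu G^2/B_0$. Our parameters correspond to $G=28\,$G/cm.

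\paragraph{Timing bound.}
Equation~\eqref{eq:linear} is linear in $c$, so the effect of a delay can be treated separately. A shift by $\delta t$ that keeps each step inside its interval changes $\varphi_c$ by $\delta\varphi_c$, with $\int|\delta\varphi_c|\,d\tau=|\delta t|$. The force changes by
\begin{equation}
\delta f_k(\tau)=\frac{\kappa L}{64}\,\big[8-k-\varphi_w(\tau)\big]\,\delta\varphi_c(\tau).
\label{eq:df}
\end{equation}
The bracket is a convex combination of the rows $8-k$ and $7-k$ of Eq.~\eqref{eq:nodes}.

In step $k$ we may use $\hat\omega^2=\omega_j^2(8-k)^2/64$. This weight does not increase with time, so $\int\hat\omega^2|X|\,dt$ is largest for impulses at $\tau=0$. For the row $8-k$, the step averages of $|X|/h$ are $(4,8.5,6.5,4,2,0.5,0.5,0)$. Weighted with $(8-k)^2$ they sum to 1045, and the row $7-k$ gives 952. The first inequality of Eq.~\eqref{eq:bound}, summed over both species, is then Eq.~\eqref{eq:slope}. Potassium contributes $0.182\um/\mathrm{ms}^2$ and rubidium $0.037\um/\mathrm{ms}^2$.

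\paragraph{Leading order.}
Define $K(t)=\int_0^t\sigma\kappa b^2\,dt'$, which vanishes at $T$. Inserting $\xi_j\simeq X/m_j$ into the restoring force and integrating by parts gives
\begin{equation}
\dot\xi_j(T)\simeq\frac1{m_j^2}\int_0^TK\dot X\,dt .
\label{eq:KA}
\end{equation}
For short steps, $b=(7-k)/8$ in step $k$. Then $K$ is piecewise linear, with values
\begin{equation}
K(kh)=\frac{\kappa h}{64}\,(0,49,13,-12,4,-5,-1,0,0).
\end{equation}
A delay much shorter than the rise time produces impulses of magnitude $\kappa L|\delta t|(15-2k)/128$. Up to an overall sign, $\dot X$ takes the successive values $(15,2,-9,0,-7,-2,1,0)\,\kappa L\,\delta t/128$. The step averages of $K$ times these values sum to 434 in the stated units. The resulting coefficient $434/(64\cdot128)$ is that of Eq.~\eqref{eq:leading}.

\paragraph{Untrimmed clock-state release.}
Let $\omega_j'^2=\omega_j^2B_0/B_j$, which is $1147\,\mathrm{s}^{-2}$ for K and $20\,\mathrm{s}^{-2}$ for Rb. Equation~\eqref{eq:zeeman} gives $|f|\le\mu|B_y\partial_zB_y|/B_j$. At $z=L$ we have $|B_y|\le GL/8$, and the values of $b$ in the first and last steps add up to at most $9/8$. Hence $(I_0+I_7)/m_j\le\frac{9}{64}\omega_j'^2Lh$.

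The curvature is at most $\mu[(\partial_zB_y)^2+|B_y\partial_z^2B_y|]/B_j$. This equals at most $1.25\,m_j\omega_j'^2$ at $z=L$, and stays below $1.3\,m_j\omega_j'^2$ within $1\um$ of that point. The estimates of Section~\ref{sec:bound} keep the trajectory within $20\,$nm, so $\hat\omega_m^2=1.3\,\omega_j'^2$ is admissible. Equation~\eqref{eq:bound} then gives less than $23\,$nm/s for K and $0.01\,$nm/s for Rb.

\subsection{Imperfect steps and pulses}
\label{sec:imperfect}

\paragraph{Incomplete settling.}
Let $e(t)=\varphi_c(t)-\varphi_w(t)$ be the mismatch caused by a single step, now allowed to extend beyond $h$. To first order in $e$, the impulse is
\begin{equation}
\frac{\kappa L}{8}\sum_{i=0}^{7}\int_0^he(ih+\tau)\,C_i(\tau)\,d\tau,\qquad C_i=\sum_{k=i}^7\sigma_k\,b(kh+\tau).
\end{equation}
Here $C_0=0$, and the partial sums of the rows $8-k$ and $7-k$ give $|C_i|\le1$. The resulting differential velocity is at most $\frac18(\omega_\mathrm{K}^2-\omega_\mathrm{Rb}^2)L\int_h^\infty|e|\,dt$. For an exponential with a time constant of $31\us$ that starts with the step, the integral is $1.9\,$ns and the velocity is $10\,$nm/s.

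\paragraph{Static imbalance.}
If $\bm D(\bm r_0)\ne0$, each order in this vector raises the degree of $G_k$ by one. With eight steps, the first-order impulse still cancels. In the wire model with short steps, a transverse field $\epsilon$ accumulated over the staircase gives $|f_k|=\kappa|\epsilon|(7-k)(k+1)/(64G)$. Then $\dot X$ is piecewise linear, with values $(0,7,-5,-20,-4,-19,-7,0,0)$ in units of $\kappa h\epsilon/(64G)$. Equation~\eqref{eq:KA} yields
\begin{equation}
|\Delta v|\simeq\frac{338}{4096}\,(\omega_\mathrm{K}^4-\omega_\mathrm{Rb}^4)\,h^3\,\frac{|\epsilon|}{G},
\end{equation}
or $4\,$nm/s for $\epsilon=1\,$mG.

\paragraph{Pulse errors.}
We treat the pulses as rigid spin rotations in the settled field. A resonant pulse centered on a step boundary gives the same impulse as an instantaneous flip, because the spin projection is odd about its midpoint.

Suppose that the pulses have a common area error and random phases. On average, each multiplies the spin projection by $-(1-\eta)$. The number of flips before step $k$ is $N_k=(0,1,1,2,3,4,4,5)$, and
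\begin{equation}
\sum_k\sigma_kN_k=\sum_k\sigma_k\,kN_k=0 .
\end{equation}
Since the force is affine in $k$, the mean impulse has no term linear in $\eta$. For a delay, the quadratic term is $\frac{13}{32}\eta^2$ times the impulse without flips.

An inhomogeneous radiofrequency field also transfers momentum. For a coupling linear in the spin, this momentum is opposite for upward and downward flips, so six identical pulses give no net recoil. The polarization should be perpendicular to $\bm B(\bm r_0)$. The coupling is then independent of the trap gradient to first order in $\bm r-\bm r_0$.

\paragraph{Finite cloud size.}
At a settled level, the longitudinal field varies quadratically and the transverse field linearly about $\bm r_0$. The cubic term of $|\bm B|$ is therefore only of degree two in $b$, and it cancels for a cloud of fixed width $s$. The change of width during the sequence leaves a velocity that we estimate as of order $\omega_j^4h^3s^2/L$. This is a few nm/s for $s=4\um$.

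\subsection{Many-body dynamics}
\label{sec:manybody}
The terms of the Hamiltonian that involve the coordinates $z_a$, measured from $\bm r_0$, are
\begin{equation}
H=\sum_a\left[\frac{p_{z,a}^2}{2m_a}+\sigma\left(\frac{\kappa b^2}{2}z_a^2-fz_a\right)\right]+\sum_{a<a'}w_{aa'}(\bm r_a-\bm r_{a'}),
\end{equation}
with arbitrary parity-symmetric interactions $w_{aa'}$. We displace the position of every atom of species $j$ by $\xi_j(t)$ and its momentum by $m_j\dot\xi_j(t)$, as in the harmonic-potential theorem \cite{Dobson}. The terms linear in $p_{z,a}$ cancel. Those linear in $z_a$ have the coefficient $m_j\ddot\xi_j+\sigma(\kappa b^2\xi_j-f)$, which vanishes by Eq.~\eqref{eq:linear}. Intraspecies distances are unchanged, and each K--Rb distance is shifted by $d(t)\hat{\bm z}$.

The transformed Hamiltonian $H_d$ thus contains $f$ only through $d$. The mean velocity of species $j$ is $\dot\xi_j$ plus its value in the transformed frame. For a mirror-symmetric initial state, the latter is an odd functional of $d$. Its linear term gives Eq.~\eqref{eq:kubo}, with
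\begin{equation}
\chi(t)=\frac{i}{\hbar}\Big\langle\big[\partial_dH_d(t),\,\Delta\hat v(T)\big]\Big\rangle_{d=0}
\end{equation}
in the Heisenberg picture.

To leading order, $d=(1/m_\mathrm{K}-1/m_\mathrm{Rb})X$. For a timing error, Eqs.~\eqref{eq:nodes} and \eqref{eq:df} give
\begin{equation}
|d|\le\tfrac{9}{64}(\omega_\mathrm{K}^2-\omega_\mathrm{Rb}^2)Lh\,|\delta t|,\qquad
\int_0^T|d|\,dt\le\tfrac{26}{64}(\omega_\mathrm{K}^2-\omega_\mathrm{Rb}^2)Lh^2|\delta t| .
\end{equation}
Multiplying the second inequality by $\Omega^2$ gives Eq.~\eqref{eq:interaction}.

\section{Data and code availability}
No data were generated and no code was used. Our numerical values follow from the formulas and parameters given in the text.

\end{document}
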